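\documentclass[12pt]{article}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\mb}{\mathbf}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\As}[1]{$(\mathcal{A}.#1)$}
\newcommand{\Co}[1]{$\mathscr{C}.#1$}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the parametric rate\\ for ensemble entropy estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kernel plug-in estimators of entropy and related density functionals converge slowly in high dimension. Sricharan, Wei and Hero showed that, for smooth densities on a cube, a fixed affine combination of these estimators has mean squared error (MSE) $O(T^{-1})$ with $T$ samples. Earlier proofs expand the density estimate pointwise and then follow each term through the boundary layer of the support. We give a proof in two short steps. First, one change of variables makes both the evaluation point and its kernel window affine in the bandwidth, even at faces and corners. The smoothed functional is therefore a smooth function of the bandwidth. Second, the estimator is within $O(T^{-1/2})$ of the smoothed functional in $L^2$, by a first order expansion and the triangle inequality. A brief supplement recovers the sharp bias and variance expansions as well.
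\end{abstract}

\section{Introduction}

Many quantities in information theory can be written as
\begin{equation}\label{eq:G}
G(f)=\int g(f(x),x)f(x)\,dx,
\end{equation}
where $f$ is a density on $\mathbb{R}^d$. The choice $g(y,x)=-\log y$ gives Shannon entropy, and powers of $y$ give the R\'enyi integrals. Substituting a uniform kernel estimate for $f$ gives an estimator of $G(f)$ whose MSE with $T$ samples is in general of order $T^{-2/(1+d)}$ at best.

Sricharan, Wei and Hero~\cite{swh} proved that a weighted sum of such estimators, at $d$ or more bandwidths, has MSE $O(T^{-1})$. Their result has two parts. The first is a general theorem: weights can cancel a bias of known form. The second, which holds nearly all of the difficulty, is that the plug-in estimators have a bias of this form and a variance of order $1/T$. We prove both parts.

The argument is organized around one deterministic function. Let $f_h$ be the mean of the density estimate at bandwidth $h$, and put
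\begin{equation}\label{eq:J}
J(h)=\int g(f_h(x),x)f(x)\,dx .
\end{equation}
For fixed $x$ the integrand has a kink at each $h$ where the kernel window meets a face of the cube. We let $x$ move with $h$, so that the window keeps its shape. The kinks disappear, and the required expansion of $J$ is Taylor's formula in one variable. When $h^d$ is of order $T^{-1/2}$, the plug-in estimator measures $J(h)$ with error $O(T^{-1/2})$. The ensemble extrapolates these measurements to $h=0$.

\subsection{Related work}

The bias analysis of~\cite{swh} extends $f$ beyond its support, expands $f_h$ about boundary points, and integrates powers of these expansions along rays. The variance analysis computes covariances of arbitrary powers of multinomial counts. None of these steps is needed here. We do keep two ideas from~\cite{swh}: windows near the boundary have the same shapes at different scales, and $g$ should be expanded about $f_h$.

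The closest later proof is that of Moon, Sricharan, Greenewald and Hero~\cite{msgh}, for divergences; see also~\cite{msh}. They showed that the ensemble needs no boundary correction, and they bounded the variance by the Efron--Stein inequality when $g$ is Lipschitz. For the bias they take $g$ infinitely differentiable and expand it in powers of $f_h-f$. The boundary integrals of these powers are controlled by a hypothesis on the support, which is verified for the cube in a separate proof. Our change of variables replaces the series, the hypothesis and its verification. Our proof of the rate also uses neither the Efron--Stein inequality nor a global Lipschitz condition, which $-\log y$ does not satisfy. Singh and P\'oczos~\cite{sp} avoid boundary terms by assuming that the derivatives of $f$ vanish at the boundary; we do not assume this.

The other ingredients are classical. Combining bandwidths to cancel bias is Richardson extrapolation, or the generalized jackknife~\cite{ss}. Closed form ensemble weights at interpolation nodes appear in~\cite{nxh}. Linearizing a plug-in functional and bounding the remainder by the squared error of the density estimate is a standard method~\cite{gm,newey}.

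\subsection{Organization}

Section~\ref{sec:ens} proves the general ensemble theorem. Section~\ref{sec:app} applies it to density functionals and reaches the main result, Theorem~\ref{thm:main}. Section~\ref{sec:ex} gives two examples that explain the form of our statements, and Section~\ref{sec:con} concludes. The estimate behind the main result is proved in Appendix~\ref{app:main}. Appendix~\ref{app:sharp} supplies the sharp constants.

\subsection*{Notation}

Random quantities are set in bold. The symbols $\E$, $\V$ and $\B$ stand for mean, variance and bias, and $\|\mb Z\|=(\E\mb Z^2)^{1/2}$. Primes on $g$ are derivatives in its first argument. Positive constants $C,c$, and those implied by $O(\cdot)$, do not depend on $T$ or on the point $x$. All bounds are for large $T$.

\section{Ensemble estimators}\label{sec:ens}

Let $\hat{\mb E}_l$, for $l$ in a fixed set $\bar l$ of $L$ indices, be estimators of a number $E$, and write $\hat{\mb E}_w=\sum_{l}w(l)\hat{\mb E}_l$. Consider two conditions.
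\begin{itemize}
\item \Co1 For a finite set $\cI$, known functions $\psi_i$ and constants $c_i$,
\[
\B(\hat{\mb E}_l)=\sum_{i\in\cI}c_i\psi_i(l)T^{-i/(2d)}+O(T^{-1/2}).
\]
\item \Co2 $\V(\hat{\mb E}_l)=O(1/T)$.
\end{itemize}
The weights are chosen by the convex program
\begin{equation}\label{eq:prog}
\text{minimize }\|w\|_2\quad\text{subject to}\quad
\sum_l w(l)=1,\qquad \sum_l w(l)\psi_i(l)=0\quad(i\in\cI).
\end{equation}
It is feasible when the functions $1$ and $\psi_i$, $i\in\cI$, are linearly independent on $\bar l$, as is assumed in the proof of \cite[Theorem~1]{swh}.

\begin{theorem}[{\cite[Theorem~1]{swh}}]\label{thm:ens}
Suppose that \Co1 and \Co2 hold and that \eqref{eq:prog} is feasible. Then its solution $w_o$ satisfies
\[
\E[(\hat{\mb E}_{w_o}-E)^2]\le CL\|w_o\|_2^2/T=O(1/T).
\]
\end{theorem}

\begin{proof}
The feasible set is an affine subspace that does not depend on $T$, and $w_o$ is its point nearest the origin. Put $\mb D_l=\hat{\mb E}_l-E-\sum_{i}c_i\psi_i(l)T^{-i/(2d)}$. The two conditions together say exactly that $\|\mb D_l\|=O(T^{-1/2})$. The constraints give $\hat{\mb E}_{w_o}-E=\sum_l w_o(l)\mb D_l$, whose norm is at most $\sqrt L\,\|w_o\|_2\max_l\|\mb D_l\|$.
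\end{proof}

\section{Application to functionals of a density}\label{sec:app}

Let $f$ have support $\cS=[0,1]^d$, with interior $\cS^\circ$. A general cube $[a,b]^d$ reduces to this one by rescaling, which preserves the assumptions and the weights below. Split $T=N+M$ independent observations from $f$ into $\mb X_1,\dots,\mb X_N$ and $\mb Y_1,\dots,\mb Y_M$.

\subsection{Plug-in estimators}

For $0<k\le M$ define the bandwidth, the window at $x\in\cS$ and its count by
\[
h=(k/M)^{1/d},\qquad S_h(x)=\{z\in\cS:\|z-x\|_\infty\le h/2\},\qquad
\mb n(x)=\#\{j:\mb Y_j\in S_h(x)\}.
\]
The density estimate and the plug-in estimator are
\begin{equation}\label{eq:plug}
\hat{\mb f}(x)=\frac{\mb n(x)}{MV_h(x)},\qquad
\hat{\mb G}_k=\frac1N\sum_{i=1}^N g(\hat{\mb f}(\mb X_i),\mb X_i).
\end{equation}
The \emph{truncated} estimator, from which the ensemble of~\cite{swh} is built, takes $V_h(x)$ to be the volume of $S_h(x)$. The \emph{standard} estimator takes $V_h(x)=h^d$. In both cases $2^{-d}h^d\le V_h(x)\le h^d$, and our proofs cover both at once. We write
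\[
f_h(x)=\E\hat{\mb f}(x)=\frac1{V_h(x)}\int_{S_h(x)}f(z)\,dz .
\]

\subsubsection{Assumptions}

\begin{itemize}
\item[\As0] $k=k_0M^\beta$ and $M=\alpha T$, with $k_0>0$ and $\alpha,\beta\in(0,1)$ fixed.
\item[\As1] $0<\epsilon_0\le f\le\epsilon_\infty<\infty$ on $\cS$. Thus $f_h$ takes values in $K=[\epsilon_0,\epsilon_\infty]$ for the truncated estimator, and in $K=[2^{-d}\epsilon_0,\epsilon_\infty]$ for the standard one.
\item[\As2] $f$ is $C^d$ on $\cS^\circ$, with bounded derivatives.
\item[\As3] $g$ is $C^d$ on $(0,\infty)\times\cS^\circ$, with derivatives bounded on $K\times\cS^\circ$.
\item[\As4] $g,g',g'',g'''$ exist and are bounded on compact subsets of $(0,\infty)\times\cS$.
\item[\As5] $|g(y,x)|\le\exp(o(k))$ uniformly over $x\in\cS$ and $y\in\{0\}\cup[1/k,2^dM/k]$. This set contains every possible value of $\hat{\mb f}(x)$.
\end{itemize}

Conditions \As0--\As2 are those of~\cite{swh}. Condition \As3 makes precise the requirement there that $g(y,x)$ be smooth with bounded partial derivatives. The numbered assumptions of~\cite{swh} count derivatives only in $y$, but Section~\ref{sec:ex1} shows that the result is false unless ``smooth'' refers to $x$ as well.

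Conditions \As4 and \As5 follow from assumption \As5 of~\cite{swh}. That assumption bounds $g$ and $g'''$ by $O(\exp(M^{\beta(1-\delta)}))$, with $\delta>2/3$, for $y=0$ and $y\in(1/k,2^dM/k)$. These intervals exhaust $(0,\infty)$, and Taylor's formula bounds $g'$ and $g''$ in terms of $g$ and $g'''$. The Shannon and R\'enyi functions, given any finite value at $y=0$, satisfy \As3--\As5.

\subsubsection{Analysis of MSE}

The rate rests on the following estimate, which is proved in Appendix~\ref{app:main}.

\begin{theorem}\label{thm:L2}
Under \As0--\As5 there are constants $c_{1,i}$, depending only on $f$, $g$ and the choice of $V_h$, such that
\[
\Bigl\|\hat{\mb G}_k-G(f)-\sum_{i=1}^{d-1}c_{1,i}\Bigl(\frac kM\Bigr)^{i/d}\Bigr\|
=O\Bigl(\frac kM+\frac1k+\frac1{\sqrt T}\Bigr).
\]
\end{theorem}

Appendix~\ref{app:sharp} refines it to the expansions of \cite[Theorems~2 and~3]{swh}; for the standard estimator, see also Section~\ref{sec:ex2}. The refinement is not used in the proof of the rate.

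\begin{theorem}\label{thm:sharp}
Under \As0--\As5, for a further constant $c_{1,d}$,
\begin{align*}
\B(\hat{\mb G}_k)&=\sum_{i=1}^{d}c_{1,i}\Bigl(\frac kM\Bigr)^{i/d}+\frac{c_2}k+o\Bigl(\frac kM+\frac1k\Bigr),\\
\V(\hat{\mb G}_k)&=\frac{c_4}N+\frac{c_5}M+o\Bigl(\frac1T\Bigr).
\end{align*}
Here, with $\mb X$ drawn from $f$,
\[
c_2=\tfrac12\E[f(\mb X)g''(f(\mb X),\mb X)],\quad
c_4=\V[g(f(\mb X),\mb X)],\quad
c_5=\V[f(\mb X)g'(f(\mb X),\mb X)].
\]
\end{theorem}

\subsection{The weighted ensemble estimator}

Fix a set $\bar l$ of $L\ge d$ distinct positive numbers. Put $k(l)=l\sqrt M$ and $\hat{\mb G}_w=\sum_l w(l)\hat{\mb G}_{k(l)}$.

\begin{theorem}[{\cite[Section~3.2]{swh}}]\label{thm:main}
Assume \As0--\As5 for each $k(l)$. With $\psi_i(l)=l^{i/d}$ and $\cI=\{1,\dots,d-1\}$, the program \eqref{eq:prog} is feasible, and its solution satisfies
\[
\E[(\hat{\mb G}_{w_o}-G(f))^2]\le CL\|w_o\|_2^2/T=O(1/T).
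\]
\end{theorem}

\begin{proof}
Lagrange interpolation at the nodes $l^{1/d}$ gives weights with $\sum_l w(l)q(l^{1/d})=q(0)$ for every polynomial $q$ of degree less than $L$. Taking $q(s)=s^i$ for $0\le i<d$ shows that they are feasible. For $k=k(l)$ the error in Theorem~\ref{thm:L2} is $O(T^{-1/2})$, and $(k/M)^{i/d}=\psi_i(l)(\alpha T)^{-i/(2d)}$. So \Co1 and \Co2 hold, and Theorem~\ref{thm:ens} applies.
\end{proof}

\section{Examples}\label{sec:ex}

In both examples $g$ is linear in $y$, so that $\E\hat{\mb G}_k=J(h)$ exactly.

\subsection{Smoothness in $x$ is needed}\label{sec:ex1}

Let $f(x)=\frac12+x_1$ and $g(y,x)=y\sqrt{x_1}\,1_{\{x_1<1/2\}}/f(x)$. Every condition on the size of $g$ and its derivatives in $y$ holds. The truncated estimator has bias
\[
\int_0^{h/2}\tfrac12\bigl(\tfrac h2-s\bigr)\sqrt s\,ds=\tfrac2{15}\bigl(\tfrac h2\bigr)^{5/2}.
\]
When $L=d$ the Lagrange weights are the only feasible ones. The ensemble then has bias $c\,q(0)T^{-5/(4d)}$, where $q$ is the polynomial of degree less than $d$ that agrees with $s^{5/2}$ at the nodes. If $q(0)$ were zero, Rolle's theorem would give a positive zero of the $d$th derivative of $s^{5/2}$. Hence $q(0)\neq0$, and the MSE is not $O(1/T)$ for $d\ge3$.

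\subsection{Higher order bias of the standard estimator}\label{sec:ex2}

Let $f\equiv1$ and $g(y,x)=y$. The standard estimator has mean $(1-h/4)^d$, so all $d$ powers of $h$ occur in its bias. For this estimator, \cite[Theorem~2]{swh} displays only the first power, with error $o(1/k+k/M)$. That form fails when $d\ge2$ and $1/k=o(h^2)$. The proof in~\cite{swh} ends with the error $o(1/k+h)$, and this version follows from Theorem~\ref{thm:sharp}.

\section{Conclusions}\label{sec:con}

The parametric rate of the ensemble estimator follows from two facts: $J(h)$ is a polynomial up to $O(h^d)$, and each plug-in estimator measures a value of $J$ to within $O(T^{-1/2})$. The proof of the first fact uses the product structure of the cube and of the window. We have not treated curved supports, or the densities with fewer than $d$ derivatives that~\cite{msgh} handles for certain functionals.

\appendix
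\section*{Outline of appendix}

Appendix~\ref{app:main} proves Theorem~\ref{thm:L2}, and so completes the proof of Theorem~\ref{thm:main}. Appendix~\ref{app:sharp} proves Theorem~\ref{thm:sharp}.

\section{Mean square expansion of the plug-in estimator}\label{app:main}

\subsection{Smoothness in the bandwidth}

\begin{lemma}\label{lem:J}
As $h\to0$, $\;J(h)=G(f)+\sum_{i=1}^dc_{1,i}h^i+o(h^d)$ for some constants $c_{1,i}$.
\end{lemma}

\begin{proof}
Let $0<h<1$. Partition $\cS$ according to the set $A\subseteq\{1,\dots,d\}$ of coordinates of $x$ that lie within $h/2$ of $0$ or $1$. Up to a null set, parametrize the piece belonging to $A$ by $t\in(0,1)^d$ through
\[
x=(1-h)u+hv,
\]
where $u$ and $v$ depend on $A$ and $t$, but not on $h$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|l}
 &(u_j,v_j)&\text{range of }x_j&dx_j/dt_j&j\text{th side of }S_h(x)\\ \hline
j\notin A&(t_j,\frac12)&(\frac h2,1-\frac h2)&1-h&(1-h)t_j+h[0,1]\\
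j\in A,\ t_j<\frac12&(0,t_j)&(0,\frac h2)&h&h[0,t_j+\frac12]\\
j\in A,\ t_j>\frac12&(1,t_j)&(1-\frac h2,1)&h&(1-h)+h[t_j-\frac12,1]
\end{array}
\]
The last column says that $S_h(x)=(1-h)u+hS_1(v)$. In particular $V_h(x)=h^dV_1(v)$, and
\begin{equation}\label{eq:fh}
f_h(x)=\frac1{V_1(v)}\int_{S_1(v)}f\bigl((1-h)u+hz\bigr)\,dz .
\end{equation}
The change of variables gives
\begin{equation}\label{eq:JA}
J(h)=\sum_Ah^{|A|}(1-h)^{d-|A|}J_A(h),\qquad
J_A(h)=\int_{(0,1)^d}g(f_h(x),x)f(x)\,dt .
\end{equation}

No domain of integration in \eqref{eq:fh} or \eqref{eq:JA} depends on $h$. The points $x$ and $(1-h)u+hz$, for $z\in\cS^\circ$, lie in $\cS^\circ$ and are affine in $h$ with bounded velocity. By the chain rule, \As2 and \As3, the integrand of $J_A$ has $d$ continuous derivatives in $h\in(0,1)$, bounded uniformly in $t$ and $h$. So $J_A$ has $d$ bounded derivatives on $(0,1)$, and is a polynomial plus $O(h^d)$.

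For $A\ne\emptyset$ the factor $h^{|A|}$ makes this error $o(h^d)$, and the term vanishes as $h\to0$. For $A=\emptyset$ the point $u=t$ is interior, so the same differentiation is valid at $h=0$. Thus $J_\emptyset$ is $C^d$ on $[0,1)$, and is a polynomial plus $o(h^d)$ with constant term $J_\emptyset(0)=G(f)$.
\end{proof}

\subsection{Linearization}

Put $\mb e(x)=\hat{\mb f}(x)-f_h(x)$, $g_h(x)=g(f_h(x),x)$ and $b_h(x)=g'(f_h(x),x)$. The functions $g_h$ and $b_h$ are uniformly bounded by \As4. Define $\mb r$ by
\begin{equation}\label{eq:lin}
g(\hat{\mb f}(x),x)=g_h(x)+b_h(x)\mb e(x)+\mb r(x).
\end{equation}

\begin{lemma}\label{lem:r}
Uniformly in $x$, $\;\|\mb e(x)\|^2=O(1/k)$ and $\|\mb r(x)\|=O(1/k)$.
\end{lemma}

\begin{proof}
The count $\mb n(x)$ is binomial with mean $\mu\le\epsilon_\infty k$. Its variance is at most $\mu$, and its fourth central moment is at most $\mu+3\mu^2$. Bernstein's inequality~\cite[Chapter~2]{blm} states that $\Pr(|\mb n(x)-\mu|\ge s)\le2\exp(-s^2/(2\mu+2s/3))$. Since $|\mb e(x)|\le2^d|\mb n(x)-\mu|/k$, for each fixed $\eta>0$ we get
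\begin{equation}\label{eq:mom}
\E\mb e(x)^2\le C/k,\qquad \E\mb e(x)^4\le C/k^2,\qquad
\Pr(|\mb e(x)|>\eta)\le2\exp(-c_\eta k).
\end{equation}
Take $\eta=\frac12\min K$. If $|\mb e(x)|\le\eta$, then $|\mb r(x)|\le C\mb e(x)^2$ by Taylor's formula and \As4. In all cases $|\mb r(x)|\le\exp(o(k))+CM/k\le\exp(o(k))$, by \As5 and \As0. Hence
\[
\E\mb r(x)^2\le C\,\E\mb e(x)^4+2\exp(o(k)-c_\eta k)=O(k^{-2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
Average the three terms of \eqref{eq:lin} over $x=\mb X_1,\dots,\mb X_N$ to write
\[
\hat{\mb G}_k=\mb P+\mb Q+\mb R .
\]
The term $\mb P$ is an average of $N$ bounded independent variables with mean $J(h)$, so $\|\mb P-J(h)\|=O(N^{-1/2})$. The $\mb X_i$ are independent of $\mb r$, so the triangle inequality gives $\|\mb R\|\le\sup_x\|\mb r(x)\|=O(1/k)$.

The term $\mb Q$ has mean zero. Given the $\mb Y_j$, it is an average of $N$ independent variables, and its conditional variance has expectation $O(1/(Nk))$ by Lemma~\ref{lem:r}. Since $y\in S_h(x)$ exactly when $x\in S_h(y)$, its conditional mean is
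\[
\int_\cS b_h\,\mb e\,f\,dx=\frac1M\sum_{j=1}^M\bigl(\varphi_h(\mb Y_j)-\E\varphi_h(\mb Y_j)\bigr),\qquad
\varphi_h(y)=\int_{S_h(y)}\frac{b_h(x)f(x)}{V_h(x)}\,dx .
\]
Here $|\varphi_h|\le2^d\sup|b_hf|\le C$. Therefore
\begin{equation}\label{eq:Q}
\|\mb Q\|^2=\frac{\V[\varphi_h(\mb Y_1)]}M+O\Bigl(\frac1{Nk}\Bigr)=O\Bigl(\frac1T\Bigr).
\end{equation}
Adding the three bounds gives $\|\hat{\mb G}_k-J(h)\|=O(1/k+T^{-1/2})$. Now apply Lemma~\ref{lem:J} with $h^d=k/M$.
\end{proof}

\section{Sharp bias and variance}\label{app:sharp}

We use the Efron--Stein inequality in the following form~\cite[Theorem~3.1]{blm}. Let $\mb H$ be a square integrable function of independent variables $\mb Y_1,\dots,\mb Y_M$, and let $\mb H_j$ be any square integrable function of all of them except $\mb Y_j$. Then $\V(\mb H)\le\sum_j\|\mb H-\mb H_j\|^2$. In~\cite{msgh} it is applied to the whole estimator. We apply it only to the remainder, which lets us identify the constants.

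\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Bias.} We have $\E\hat{\mb G}_k=J(h)+\int\E[\mb r(x)]f(x)\,dx$. Take one more term of Taylor's formula in the proof of Lemma~\ref{lem:r}. Since \eqref{eq:mom} gives $\E|\mb e(x)|^3=O(k^{-3/2})$, we obtain, uniformly in $x$,
\[
\E\mb r(x)=\tfrac12g''(f_h(x),x)\,\E\mb e(x)^2+O(k^{-3/2}).
\]
The quantity $k\,\E\mb e(x)^2$ is bounded. For $x\in\cS^\circ$ and small $h$ it equals $f_h(x)(1-h^df_h(x))$, and $f_h(x)\to f(x)$. Dominated convergence gives $k\int\E[\mb r(x)]f(x)\,dx\to c_2$. With Lemma~\ref{lem:J}, this is the bias formula.

\emph{Variance.} Since $\E[\mb Q\mid\mb X_1,\dots,\mb X_N]=0$, the terms $\mb P$ and $\mb Q$ are uncorrelated. On $\cS^\circ$ the bounded functions $g_h(x)$ and $\varphi_h(x)$ converge to $g(f(x),x)$ and $f(x)g'(f(x),x)$, by continuity. Hence \eqref{eq:Q} gives
\[
\V(\mb P+\mb Q)=c_4/N+c_5/M+o(1/T).
\]
By the Cauchy--Schwarz inequality it remains to show $\V(\mb R)=o(1/T)$. Conditioning on the $\mb Y_j$ gives $\V(\mb R)=\V(\mb H)+O(1/(Nk^2))$, where $\mb H=\int\mb rf\,dx$.

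Define $\mb e_1,\mb r_1,\mb H_1$ by leaving $\mb Y_1$ out of the count $\mb n(x)$, with $MV_h$ and $f_h$ unchanged. Then $|\mb e-\mb e_1|\le2^d/k$, and $\mb e=\mb e_1$ outside $S_h(\mb Y_1)$. By \As4, the function $s\mapsto g(f_h(x)+s,x)-b_h(x)s$ has derivative at most $C|s|$ in absolute value for $|s|\le\eta=\frac12\min K$. Also $|\mb r|,|\mb r_1|\le\exp(o(k))$ as before. So $|\mb r(x)-\mb r_1(x)|\le1_{\{x\in S_h(\mb Y_1)\}}\mb W(x)$, where
\[
\mb W(x)=\frac Ck\Bigl(|\mb e_1(x)|+\frac1k\Bigr)+\exp(o(k))\,1_{\{|\mb e_1(x)|>\eta/2\}} .
\]
The function $\mb W$ is independent of $\mb Y_1$. By \eqref{eq:mom}, used at the threshold $\eta/4$, it satisfies $\|\mb W(x)\|=O(k^{-3/2})$. Minkowski's integral inequality, applied given $\mb Y_1$, yields
\[
\|\mb H-\mb H_1\|\le\epsilon_\infty h^d\sup_x\|\mb W(x)\|=O\Bigl(\frac1{M\sqrt k}\Bigr).
\]
By symmetry and the Efron--Stein inequality, $\V(\mb H)=O(1/(Mk))=o(1/T)$.
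\end{proof}

\begin{thebibliography}{9}

\bibitem{blm}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\newblock {\em Concentration Inequalities: A Nonasymptotic Theory of Independence}.
\newblock Oxford University Press, 2013.

\bibitem{gm}
L.~Goldstein and K.~Messer.
\newblock Optimal plug-in estimators for nonparametric functional estimation.
\newblock {\em The Annals of Statistics}, 20:1306--1328, 1992.

\bibitem{msgh}
K.~R. Moon, K.~Sricharan, K.~Greenewald, and A.~O. Hero III.
\newblock Ensemble estimation of information divergence.
\newblock {\em Entropy}, 20(8):560, 2018. arXiv:1601.06884.

\bibitem{msh}
K.~R. Moon, K.~Sricharan, and A.~O. Hero III.
\newblock Ensemble estimation of generalized mutual information with applications to genomics.
\newblock {\em IEEE Transactions on Information Theory}, 67, 2021. arXiv:1701.08083.

\bibitem{newey}
W.~K. Newey.
\newblock The asymptotic variance of semiparametric estimators.
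\newblock {\em Econometrica}, 62:1349--1382, 1994.

\bibitem{nxh}
M.~Noshad, L.~Xu, and A.~O. Hero III.
\newblock Learning to benchmark: Determining best achievable misclassification error from training data.
\newblock arXiv:1909.07192, 2019.

\bibitem{ss}
W.~R. Schucany and J.~P. Sommers.
\newblock Improvement of kernel type density estimators.
\newblock {\em Journal of the American Statistical Association}, 72:420--423, 1977.

\bibitem{sp}
S.~Singh and B.~P\'oczos.
\newblock Generalized exponential concentration inequality for R\'enyi divergence estimation.
\newblock In {\em Proc. International Conference on Machine Learning}, 2014. arXiv:1603.08589.

\bibitem{swh}
K.~Sricharan, D.~Wei, and A.~O. Hero III.
\newblock Ensemble estimators for multivariate entropy estimation.
\newblock {\em IEEE Transactions on Information Theory}, 59(7):4374--4388, 2013. Statements are cited from arXiv:1203.5829.

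\end{thebibliography}

\end{document}
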